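# A finite recursion for n-gluon and n-graviton correlators in AdS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a recursion for tree-level $n$-point gluon and graviton correlators in $AdS_{d+1}$ that uses only scalar propagators, and prove that it converges for all $n$ and all $d\ge3$. For even $d\ge4$, every bulk integral in it is a finite sum with explicit coefficients. The correlator is then a Feynman-parameter integral of a rational function, and its Mellin amplitude is rational. No ansatz, flat-space limit or soft limit is needed. This determines by algebra alone the tree-level stress-tensor correlators of Einstein gravity in $AdS_5$ and $AdS_7$ at every multiplicity.

## 1. Introduction

Tree-level scattering in flat space is an algebraic problem: the Berends–Giele recursion [1] produces a rational function in finitely many steps. In AdS every propagator brings a bulk integral, and it is natural to ask whether these integrals can be removed at all multiplicities.

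Mei and Mo [2,3] bootstrap Mellin-momentum amplitudes from factorization and the cancellation of spurious OPE poles, and fix graviton contact terms by flat-space and soft limits. They carried this out through five points. Their amplitudes still contain inverse differential operators, and the map that evaluates them is specific to $d=3$. The all-multiplicity recursions of [4,5] also leave propagators unevaluated. The recent results at arbitrary $n$ in [6–9] again concern $d=3$, where the mode functions are elementary. This fails for even $d$.

In position space, four-point exchange diagrams are known to truncate [10], and Mellin amplitudes [11] of scalars obey Feynman rules [12]. Supergluon amplitudes are constructible at all $n$ [13], and supergraviton correlators are known at five and six points [14]. Less is known with spin on every leg [15–17]. The closest work is that of He, Li, Mo and Yang [18]. They obtain $AdS_5$ gluon amplitudes through six points, conjecture rules for all $n$, and treat three gravitons. They list direct recursions and $n\ge4$ gravitons as open problems.

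In this letter we prove the following.

**Theorem.** *Consider Yang–Mills theory or Einstein gravity in Euclidean $AdS_{d+1}$, with any number $n\ge3$ of legs at distinct boundary points and arbitrary polarizations.*

1. *For every $d\ge3$, the tree-level correlator is given by the recursion (6). Only scalar Green functions occur in it, and all its integrals converge absolutely.*
2. *For even $d\ge4$, the recursion is carried out in finitely many algebraic steps. The correlator is a convergent $(n-1)$-fold integral of a rational function.*
3. *For even $d\ge4$, the Mellin amplitude is the rational function given by the rule (22). Its poles are simple, lie at twists $d-2+2m$ with $m\ge0$, and occur together only in compatible channels.*

Our propagators are those of D'Hoker, Freedman, Mathur, Matusis and Rastelli [19], in a gauge with faster decay. The truncation mechanism extends that of [10], and the Feynman-parameter representation follows [11,20]. The new step is to use the faster decay at each fixed value of the Feynman parameters. This makes the truncation repeat at every vertex of every tree. Unlike [2], we start from the field equations and not from the three-point amplitude.

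Section 2 introduces the building blocks and Section 3 the recursion. Sections 4 and 5 treat gluons and gravitons. Section 6 maps the result to Mellin space, and Section 7 checks the rules against a known amplitude. The propagator identities and convergence estimates are proved in the appendices.

## 2. Covariant plane waves

We realize AdS as $X^2=-1$, $X^0>0$ in $\mathbb R^{d+1,1}$, with metric $g$. Indices $M,N$ are ambient and $a,b$ are tangent. Tangent tensors are stored through their ambient components, and $\nabla$ is $\partial$ followed by projection with $\eta^{MN}+X^MX^N$. For any extension of a function $F$ off the hyperboloid,

$$\nabla^2F=\Box F+(X\cdot\partial)(X\cdot\partial+d)F. \tag{1}$$

We write $G_\delta(w)$, with $w=-X\cdot X'$, for the decaying Green function of $-\nabla^2+\delta(\delta-d)$, and $*$ for bulk convolution.

Leg $i$ has a null vector $P_i$, a polarization with $Z_i^2=Z_i\cdot P_i=0$, and a Feynman parameter $t_i>0$. Set $P_{ij}=-P_i\cdot P_j>0$, $p_i=t_iP_i$, $\zeta_i=t_iZ_i$ and $\sigma_{ij}=t_it_jP_{ij}$. For a set of legs $I$, define

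$$Q_I=\sum_{i\in I}p_i,\qquad \sigma_I=-\tfrac12Q_I^2=\sum_{i<j\in I}\sigma_{ij},\qquad s_I=-Q_I\cdot X. \tag{2}$$

We drop the label $I$ when it is clear. For $|I|\ge2$, the ratio $\hat s=s/\sqrt{2\sigma}\ge1$ is the hyperbolic cosine of the distance from $X$ to the bulk point $Q/\sqrt{2\sigma}$.

Let $R(t;X)$ be polynomial in $X$ and homogeneous of degree $a$ in the $t_i$. Our basic object is

$$[R]_a=\frac{\Gamma(a)R}{s^a}=\int_0^\infty\frac{d\lambda}{\lambda}\,R(\lambda t;X)\,e^{\lambda Q\cdot X}. \tag{3}$$

It is integrated with the projective measure $d\omega_I$, obtained from $\prod_{i\in I}dt_i/t_i$ by removing $d\lambda/\lambda$. For disjoint sets $K$ and $L$, (3) gives

$$\int d\omega_K[R]_a\int d\omega_L[R']_{a'}=\int d\omega_{K\cup L}[RR']_{a+a'},$$
$$[R]_a=\tfrac1a[sR]_{a+1},\qquad \partial_M[R]_a=[\partial_MR]_a+[Q_MR]_{a+1}. \tag{4}$$

Let $\tau=d-2$ and $V_i=(\zeta_i\cdot X)p_i-(p_i\cdot X)\zeta_i$. The bulk-to-boundary propagators are

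$$A_i=[t_i^\tau V_i]_d,\qquad h_i=[t_i^\tau V_iV_i]_{d+2}. \tag{5}$$

Their norms are proportional to $(-P_i\cdot X)^{-\Delta}$, where $\Delta=d-1$ for gluons and $\Delta=d$ for gravitons. Since $V_i$ is a Killing vector, their covariant derivatives obey the same bound.

## 3. Amplitude recursion

Let $\Phi$ denote either field. Expand it in terms $\Phi_I$ that are linear in each leg of $I$. The nonlinear terms of the field equation give a source $S_I$, built from the $\Phi_K$ with $K\subsetneq I$. The source is conserved whenever these $\Phi_K$ solve their equations, by the Bianchi identity. Up to normalization, the sum of tree Witten diagrams is $\mathcal C_n$, where

$$\Phi_I=\mathcal G*S_I,\qquad \mathcal C_n=\int dX\,\Phi_n\cdot S_{\{1,\dots,n-1\}}. \tag{6}$$

We write $\|F\|\lesssim f$ if $|\nabla^jF|\le C_jf$ for every $j\ge0$, with $C_j$ independent of $X$ and $t$. The propagators $\mathcal G$ are given in (15) and (17). Appendix A proves that they have two properties.

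- **(P1)** If $\|S\|\lesssim s^{-2\Delta}$, then $\|\mathcal G*S\|\lesssim\sigma^{-\Delta/2}s^{-\Delta}$. The same holds for positive superpositions over $Q$. Conservation of $S$ is not required.
- **(P2)** If $S$ is smooth and conserved, and $\int dX'\,w^{-\tau}|S|<\infty$, then $\mathcal G*S$ solves the linearized equation with source $S$.

**Convergence:** Define positive weights, homogeneous of degree $\Delta$, by

$$m_i=t_i^\Delta,\qquad m_I=\sigma_I^{-\Delta/2}\sum_{K\sqcup L=I}m_Km_L. \tag{7}$$

Suppose $I$ is partitioned into $r\ge2$ sets $K_j$. Since $s_I^2\ge2\sigma_I$, and $\sigma_K\le\sigma_I$ for $K\subset I$, merging the sets two at a time gives

$$s_I^{-r\Delta}\prod_jm_{K_j}\lesssim\sigma_I^{\Delta/2}m_I\,s_I^{-2\Delta}. \tag{8}$$

The product rule in (4), the inequality (8) and (P1) now give, by induction,

$$\|S_I\|\lesssim\int d\omega_I\,\sigma_I^{\Delta/2}m_I\,s_I^{-2\Delta},\qquad \|\Phi_I\|\lesssim\int d\omega_I\,m_I\,s_I^{-\Delta}. \tag{9}$$

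Appendix B shows that these integrals converge, that the integral in (P2) is finite, and that $\mathcal C_n$ converges. Hence the $\Phi_I$ solve the field equations, with normalizable decay away from the insertion points. This proves part 1.

From now on $d\ge4$ is even. We show by induction that

$$\Phi_I=\int d\omega_I\,[N_I]_a,\qquad \|[N_I]_a\|\lesssim m_Is_I^{-\Delta}, \tag{10}$$

with a single index $a\ge\Delta$, and with $N_I$ polynomial in $X$ and rational in $t$. The induction also carries a parity: the ambient components of a rank-$r$ tensor pick up $(-1)^r$ under $X\to-X$. Both statements hold for (5). Each stage consists of three steps.

**Vertices:** A term of $S_I$ is a product of differentiated currents. Use (4) to write each factor with a single index, and then multiply the numerators. The numerator of a factor with index $a$ is bounded by

$$m_Ks_K^{a-\Delta}\le m_Ks_I^{a-\Delta}.$$

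After raising all terms to a common index, (8) gives

$$S_I=\int d\omega_I\,[N^S_I]_a,\qquad \|[N^S_I]_a\|\lesssim\sigma_I^{\Delta/2}m_I\,s_I^{-2\Delta}. \tag{11}$$

The source therefore decays as $s^{-2\Delta}$ at each fixed $t$, although it is conserved only after integration over $t$. By (P1) we may apply $\mathcal G$ under the integral, and the result obeys the bound in (10). It remains to compute it.

**Reduction:** On $X^2=-1$, any polynomial equals a sum $\sum_bR_b$, with $R_b$ homogeneous of degree $b$ and $\Box R_b=0$. This is the usual Lorentz-covariant subtraction of traces. We call $\nu=a-b$ the *order* of $[R_b]_a$.

A nonzero traceless polynomial is not divisible by $X^2$, so it does not vanish identically on the light cone. Consequently, if $[R]_a=O(s^{-\nu_0})$, all its components of order below $\nu_0$ vanish identically. We discard them.

**Scalar inversion:** Let $R$ be traceless of degree $b$, and suppose that $\nu-\delta$ is a positive even integer, with $\delta>d/2$. Set $\kappa(\mu)=(\mu-\delta)(\mu+\delta-d)$. Then

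$$G_\delta*[R]_a=\sum_{j=1}^{(\nu-\delta)/2}\ \sum_{k=0}^{b}\frac1{2^j}\binom{j+k-1}{k}\prod_{r=1}^{j-1}\kappa(\nu-2r)\ \left[\frac{(Q\cdot\partial)^kR}{\sigma^{j+k}}\right]_{a-2j-k}. \tag{12}$$

To prove this, note that by (1) the operator $-\nabla^2+\delta(\delta-d)$ acts on a term of order $\mu$ as $-\Box-\kappa(\mu)$. Moreover,

$$-\Box[R]_a=2[\sigma R]_{a+2}-2[Q\cdot\partial R]_{a+1}.$$

The sum over $k$, including $2^{-j}$, is therefore $(-\Box)^{-j}[R]_a$, and it has order $\nu-2j$. When the operator is applied to (12), the sum over $j$ telescopes. The last remainder vanishes because $\kappa(\delta)=0$.

Both sides of (12) thus solve the same equation. Both are $O(s^{-\delta})$, the left side by (B1), so their difference is square integrable. It vanishes because the spectrum of $-\nabla^2$ begins at $d^2/4$.

The propagators consist of scalar Green functions, multiplication by $X$, and derivatives. All of these preserve the parity rule. The induction therefore closes, provided the argument of every $G_\delta$ meets the condition in (12). We verify this in the next two sections.

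**Last vertex:** As in (11), the integrand of $\mathcal C_n$ is a bracket in all $n$ legs that decays as $s^{-3\Delta}$ at fixed $t$. After reduction, its orders are even and exceed $d$. For traceless $R$,

$$\int dX\,[R]_a=\pi^{d/2}\,2^{\nu/2-1}\,\Gamma\!\left(\tfrac{\nu-d}2\right)\frac{\Gamma(\nu/2+b)}{\sigma^{\nu/2+b}}\,R(Q). \tag{13}$$

For $b=0$ this is a radial beta integral. The general case follows from $[R]_a=R(\partial_Q)\,\Gamma(\nu)s^{-\nu}$, with the coefficients of $R$ held fixed, together with $R(\partial_Q)f(\sigma)=R(-Q)f^{(b)}(\sigma)$. The right side of (13) is rational in $t$, which gives part 2.

## 4. Gluon amplitudes

With $F_{ab}=\nabla_aA_b-\nabla_bA_a+[A_a,A_b]$, the Yang–Mills equation reads

$$-\nabla^b(\nabla_bA_a-\nabla_aA_b)=S_a,\qquad S_a=\nabla^b[A_b,A_a]+[A^b,F_{ba}]. \tag{14}$$

Each ambient component of the source propagates as a scalar:

$$\alpha^M=G_{d-1}*S^M,\qquad (\mathcal G*S)_a=\alpha_a+\frac{\nabla_a(X\cdot\alpha)}{d-2}. \tag{15}$$

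Here $\alpha_a$ is the tangential part of $\alpha^M$. The second term vanishes for a conserved source. At fixed $t$ it does not vanish, and it is needed for (P1).

The ambient components of a unit tangent vector are $O(s)$ at fixed $t$. By (11), $S^M$ is then $O(s^{3-2d})$. Its orders are odd and at least $2d-3\ge d+1$. Thus (12) applies with $\delta=d-1$. Color-ordered correlators follow by keeping only consecutive sets of legs.

## 5. Graviton amplitudes

Write the metric as $g+h$. Its Ricci tensor is

$$-d\,g_{ab}+\nabla_cC^c_{ab}-\nabla_aC^c_{cb}+C^c_{ce}C^e_{ab}-C^c_{ae}C^e_{cb},$$

where $C^c_{ab}=\frac12[(g+h)^{-1}]^{ce}(\nabla_ah_{be}+\nabla_bh_{ae}-\nabla_eh_{ab})$. Let $U_{ab}$ be $-2$ times the part of degree at least two in $h$. Define

$$S_{ab}=U_{ab}-\tfrac12g_{ab}U^c{}_c,\qquad T=S^a{}_a.$$

The Einstein equation becomes

$$\mathcal Eh_{ab}\equiv-\nabla^2h_{ab}-\nabla_a\nabla_bh^c{}_c+2\nabla_{(a}\nabla^ch_{b)c}-2h_{ab}+2g_{ab}h^c{}_c=S_{ab}-\frac{g_{ab}T}{d-1}. \tag{16}$$

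Two scalar propagators suffice to solve it. Set

$$H^{MN}=G_d*S^{MN},\qquad \psi=-X_M\,G_{d+1}*(X^MT).$$

Let $H_{ab}$ and $v_a$ be the tangential parts of $H_{MN}$ and $H_{MN}X^N$, and let $\chi=H_{MN}X^MX^N$. Then

$$(\mathcal G*S)_{ab}=H_{ab}-\frac{\chi+\psi}{d-1}\,g_{ab}+\frac2d\nabla_{(a}v_{b)}+\frac{\nabla_a\nabla_b\chi}{d(d-1)}. \tag{17}$$

The first two terms are the propagator of [19]. The last two are pure gauge, and they improve the decay from $s^{2-d}$ to $s^{-d}$. Without them, the count below would require $d\ge8$.

By (11), $S^{MN}=O(s^{2-2d})$. Its orders are even and at least $2d-2\ge d+2$, so (12) applies with $\delta=d$. Likewise $X^MT=O(s^{1-2d})$. Its orders are odd and at least $2d-1\ge d+3$, so (12) applies with $\delta=d+1$. This closes the induction for all $n$ and completes the proof of part 2.

## 6. Mapping to Mellin space

Expand the integrand of $\mathcal C_n$ in monomials, keeping the denominators $\sigma_K$ as they arise from (12). Contractions within one leg vanish. Each contraction between two legs supplies one factor of $\sigma_{ij}$:

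$$p_i\cdot p_j=-\sigma_{ij},\qquad \zeta_i\cdot p_j=\sigma_{ij}\frac{Z_i\cdot P_j}{P_{ij}},\qquad \zeta_i\cdot\zeta_j=\sigma_{ij}\frac{Z_i\cdot Z_j}{P_{ij}}. \tag{18}$$

Every term is therefore a constant, times a monomial in the two polarization structures of (18), times

$$\mathcal I=\int d\omega\,\prod_it_i^\tau\prod_{i<j}\sigma_{ij}^{c_{ij}}\prod_{K\in\mathcal T}\sigma_K^{-\ell_K}\ \frac{\Gamma(\ell)}{\sigma^\ell}. \tag{19}$$

Here $\mathcal T$ is the set of propagators of a tree, labeled by subsets of $\{1,\dots,n-1\}$. The last factor comes from (13). For each $K\in\mathcal T$, define

$$D_K=\tau|K|+2\sum_{i<j\in K}c_{ij}-2\sum_{K'\subseteq K}\ell_{K'}. \tag{20}$$

**Twist bound:** Every term has $D_K$ even and $D_K\ge\tau$.

To see this, consider a monomial just after (12) has been applied to the set $K$. Suppose $e$ of its vectors $p_i,\zeta_i$ are contracted with $X$, and $f$ of them carry a free index. Its degree in $t$ is $D_K+e+f$, and its degree in $X$ is at least $e$. Its order is thus at most $D_K+f$. But (12) produces only orders at least $\delta$, so $D_K\ge\delta-f$.

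The three cases $\alpha^M$, $H^{MN}$ and $G_{d+1}*(X^MT)$ have $\delta=d-1,\ d,\ d+1$ and $f\le1,\ 2,\ 1$ respectively. Each gives $D_K\ge d-2$. Later steps can add contractions within $K$, but never denominators $\sigma_{K'}$ with $K'\subseteq K$. They can therefore only increase $D_K$.

**Mellin rule:** Introduce variables $\gamma_{ij}=\gamma_{ji}$ with $\sum_{j\ne i}\gamma_{ij}=\tau$. The twist in channel $K$ is $\tau_K=\sum_{i\in K,\,j\notin K}\gamma_{ij}$. With $(x)_k=\Gamma(x+k)/\Gamma(x)$, we claim

$$\mathcal I=\int[d\gamma]\,M_{\mathcal I}\prod_{i<j}\Gamma(\gamma_{ij})P_{ij}^{-\gamma_{ij}}, \tag{21}$$

$$M_{\mathcal I}=\frac{\prod_{i<j}(\gamma_{ij})_{c_{ij}}}{\prod_{K\in\mathcal T}\left(\frac{D_K-\tau_K}2\right)_{\ell_K}}. \tag{22}$$

The measure is normalized by Symanzik's formula [20], which is the case $M_{\mathcal I}=1$.

To derive this, strip off $\prod_it_i^\tau$ and take the projective Mellin transform of the integrand of (19), with the $\sigma_{ij}$ as independent variables. The sets in $\mathcal T$ are nested or disjoint, so the transform is an iterated Dirichlet integral. Work outward from the smallest sets:

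- Each pair gives $\Gamma(\gamma_{ij}+c_{ij})$.
- Each $K$ gives $\Gamma(y)/\Gamma(y+\ell_K)$, with $y=(D_K-\tau_K)/2$.
- The full set gives $1/\Gamma(\ell)$.

The transform converges for $\operatorname{Re}\gamma_{ij}>0$ and $\operatorname{Re}\tau_K<D_K$. Mellin inversion and integration over $t$ then impose the constraints on $\gamma_{ij}$ and give (21). This also shows that (19) converges, provided the region contains a point satisfying the constraints.

Such a point exists. Refine $\mathcal T$ to a trivalent tree, and give each edge a weight $y_e$, equal to $\tau$ for external edges and $2\tau/3$ for internal ones. To a passage through a vertex from $e$ to $e'$, with third edge $e''$, assign

$$\tfrac12(y_e+y_{e'}-y_{e''})>0.$$

Let $\gamma_{ij}$ be the product of these numbers along the path from $i$ to $j$, divided by the weights of the internal edges on that path. The two passages that start from $e$ at a vertex add up to $y_e$. Summing over paths therefore gives $\sum_j\gamma_{ij}=\tau$ and $\tau_K=2\tau/3<D_K$. Each tree thus has a straight contour, common to all its terms.

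The poles of (22) lie at $\tau_K=D_K+2r$ with $0\le r<\ell_K$. They are simple, and all the channels in one term belong to one tree. There are finitely many terms, which proves part 3. At large $n$, Gram relations make Mellin amplitudes non-unique, and (22) gives one representative.

## 7. A check

Graviton exchange between massless scalars in $AdS_5$ tests (12), (13), (17) and the Mellin rule by hand. Take $\phi_i=[t_i^4]_4$ and

$$S_{ab}=\nabla_{(a}\phi_1\nabla_{b)}\phi_2-\tfrac12g_{ab}\nabla\phi_1\cdot\nabla\phi_2.$$

Put $x=1/(2\sigma_{12})$, and suppress the common factor $(t_1t_2)^4e^{Q\cdot X}$ and the integration over $t_1,t_2$. Then

$$S^{MN}=p_1^{(M}p_2^{N)}-4X^{(M}Q^{N)}+\left(8+\tfrac{\sigma_{12}}2\right)X^MX^N-\left(8-\tfrac{\sigma_{12}}2\right)\eta^{MN}.$$

Scalar inversion gives

$$H_{ab}=(x+32x^2+384x^3)\,p_{1(a}p_{2b)}-(6x^2+56x^3)\,Q_aQ_b+\left(\tfrac14+\tfrac x2+28x^2\right)g_{ab},$$
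$$\chi+\psi=\tfrac34-\tfrac32x+12x^2+48x^3.$$

Modulo pure gauge terms, $x^kQ_aQ_b$ equals $(8-2k)x^kg_{ab}$. The current is therefore

$$h_{ab}\simeq(x+32x^2+384x^3)\,p_{1(a}p_{2b)}+(x-128x^3)\,g_{ab}. \tag{23}$$

Contract this with the source of legs 3 and 4, and apply (13) and (22) with $\tau$ replaced by the scalar twist 4. With $u=\gamma_{13}-\gamma_{14}$, the result is

$$M\propto\frac{6u^2+2}{\tau_{12}-2}+\frac{8u^2}{\tau_{12}-4}+\frac{u^2-1}{\tau_{12}-6}-\frac{15}4\tau_{12}+\frac{55}2. \tag{24}$$

This agrees with Eq. (8) of Penedones [11], including the contact terms.

## 8. Outlook

Tree-level gluon and graviton correlators in even boundary dimension are as algebraic as flat-space amplitudes. Einstein gravity is a consistent truncation of supergravity on $AdS_5\times S^5$ and $AdS_7\times S^4$. The recursion therefore gives the $n$-point stress-tensor correlators of strongly coupled $\mathcal N=4$ super-Yang–Mills theory and of the $(2,0)$ theory, at leading order in large $N$.

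The proof used only that the source is conserved and that its multilinear terms are contractions of at least two fields and their covariant derivatives. It applies unchanged if we add parity-even interactions that are at least cubic in the Weyl tensor, or in the field strength, and its derivatives.

Several questions remain open. For odd $d$ the recursion converges but does not terminate, so it does not replace the $d=3$ momentum-space map of [2]. We have not expanded the graviton amplitudes at $n\ge4$ into compact formulas, nor proved the particular gluon rules conjectured in [18]. Both are natural next steps.

## Appendix A. Propagators

**Gluons, (P2).** For any decaying $f(w)$ with decaying antiderivative $\tilde f$, conservation gives

$$\int dX'f\,X\cdot S=-\int dX'\,\nabla'\tilde f\cdot S=0.$$

Here and below the integrands are $O(w^{-\tau}|S|)$ at infinity and integrable at $w=1$, so there are no boundary terms. Taking $f=G_{d-1}$ gives $X\cdot\alpha=0$. Taking $f=wG_{d-1}'$ then gives $\nabla^a\alpha_a=0$. The tangential part of the equation for $\alpha^M$ is

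$$-\nabla^2\alpha_a-d\,\alpha_a+2\nabla_a(X\cdot\alpha)=S_a.$$

With these two conditions, this is (14).

**Gravitons, (P2).** Let $G=G_d$, and let $p$ and $q$ be the decaying functions with $p'=G$ and $q'=p$. Integrating the radial equation $(w^2-1)G''+(d+1)wG'=0$ once and twice gives

$$(w^2-1)G'=-(d-1)(wG-p),\qquad 2(d-2)q=(w^2-1)G+(d-3)wp.$$

The first relation shows that $wG+(d-1)p$ solves the equation for $G_{d+1}$. It decays and has the same singularity, so the two are equal. Write $\langle f\rangle=\int dX'f(w)T(X')$ and

$$\Theta=w^2G+(d-2)wp=wG_{d+1}-wp.$$

Direct differentiation gives

$$(\nabla^2-2d)\langle\Theta\rangle=-T-2(d-1)\langle G-2wp\rangle. \tag{A1}$$

Conservation and $\nabla_a\nabla_bX=g_{ab}X$ imply

$$\int dX'f\,X_MS^{MN}=\int dX'\,\tilde f\,X'^NT.$$

Applying this with $f=G$ and $f=wG'$, we find

$$\chi=-\langle wp\rangle,\qquad v_a=-\nabla_a\langle q\rangle,$$
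$$\nabla^aH_{ab}=-\nabla_b\langle wp+d\,q\rangle,\qquad H^a{}_a=\langle G-wp\rangle.$$

In particular, $\chi+\psi=\langle\Theta\rangle$. The tangential part of $-\nabla^2H^{MN}=S^{MN}$ is

$$-\nabla^2H_{ab}-2H_{ab}=S_{ab}-4\nabla_{(a}v_{b)}+2g_{ab}\chi.$$

Substituting these relations into (16), we obtain

$$\mathcal EH_{ab}=S_{ab}-\nabla_a\nabla_b\langle\Theta\rangle+2g_{ab}\langle G-2wp\rangle.$$

For any scalar $\phi$,

$$\mathcal E(\phi g)_{ab}=-(d-1)\nabla_a\nabla_b\phi-g_{ab}(\nabla^2-2d)\phi.$$

Set $\phi=-\langle\Theta\rangle/(d-1)$, add the two equations and use (A1). The result is (16). The last two terms of (17) are annihilated by $\mathcal E$.

**Property (P1).** Place a unit tangent source at $X'$ and work in the rest frame of $X'$. At large $w$, $G_\delta$ is $w^{-\delta}$ times a power series in $w^{-2}$.

For gravitons, the leading part of $H^{MN}$ is homogeneous of degree $-d$ in $X$. For this part, define

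$$\xi_M=\frac1d\left(H_{MN}X^N+\frac{\partial_M\chi}{2(d-1)}\right),\qquad k_{MN}=H_{MN}+2\partial_{(M}\xi_{N)}.$$

Homogeneity gives $X\cdot\xi=\chi/(2(d-1))$ and $X^Mk_{MN}=0$. Since

$$\partial_{(a}\xi_{b)}=\nabla_{(a}\xi_{b)}-g_{ab}\,X\cdot\xi,$$

the tensor $k$ equals (17) without $\psi$. It is tangent, so its squared norm is $k_{MN}k^{MN}=O(w^{-2d})$. The rest of $H^{MN}$ has components $O(w^{-d-2})$, and so contributes norm $O(w^{-d})$. Finally, $\psi=O(w^{-d})$.

For gluons, the leading part of $\alpha_M+\partial_M(X\cdot\alpha)/(d-2)$ is tangent by the same homogeneity argument. The kernel is therefore $O(w^{1-d})$.

In both cases, the components of the kernel in an orthonormal frame are $w^{-\Delta}$ times functions that are smooth up to the conformal boundary. Covariant derivatives preserve this form.

At a small distance $r$ from $X'$, each contraction of $X$ with the source supplies a factor $O(r)$. These factors compensate the derivatives in (15) and (17). The kernel is thus $O(r^{1-d})$, which is integrable.

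Now split the kernel smoothly at distance one. In the far part, differentiate the kernel and use (B1). The near part commutes with isometries, so derivatives can be moved onto $S$ using Killing vectors. Since $|\nabla s|\le s$, the weight $s$ changes by a bounded factor on unit balls. The near part is therefore $O(s^{-2\Delta})$, which is at most a constant times $\sigma^{-\Delta/2}s^{-\Delta}$. This proves (P1).

## Appendix B. Scalar integrals

For $\beta_2>\beta_1>0$ and $\beta_1+\beta_2>d$, we have the standard estimate

$$\int dX'\,w^{-\beta_1}\,\hat s(X')^{-\beta_2}\lesssim\hat s(X)^{-\beta_1}. \tag{B1}$$

To prove it, use coordinates along and transverse to the geodesic from $Q/\sqrt{2\sigma}$ to $X$, and let $L$ be its length. Then

$$w=\cosh\rho\cosh(L-x),\qquad \hat s(X')=\cosh\rho\cosh x,$$

and the measure is proportional to $\cosh\rho\,\sinh^{d-1}\!\rho\;d\rho\,dx$. The $\rho$ integral converges, and the $x$ integral is $O(e^{-\beta_1L})$.

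Next, let $t_I$ denote the largest Feynman parameter in $I$. We claim that

$$\int d\omega_I\,\frac{m_I}{t_I^\Delta}\left(\frac{t_I^2}{\sigma_I}\right)^\beta<\infty\qquad\text{for }0\le\beta<\Delta/2. \tag{B2}$$

By (7), $m_I$ is a sum over binary trees. Split the integration region according to which child of each node contains the largest parameter. At a node $K$ with children $K'$ and $K''$, take $t_{K''}\le t_{K'}$ and set $r_K=t_{K''}/t_{K'}$. Then $\sigma_K\gtrsim t_{K'}t_{K''}$.

By induction, the contribution of the tree is at most a constant times $t_I^\Delta\prod_Kr_K^{\Delta/2}$. Also $t_I^2/\sigma_I\lesssim1/r_I$. In each region $d\omega_I=\prod_Kdr_K/r_K$ with $0<r_K\le1$, and (B2) follows.

At fixed $X$, $s_I$ is comparable to $t_I$ and $\sigma_I\lesssim t_I^2$. Hence (B2) with $\beta=0$ shows that both integrals in (9) converge. Combining (B1), for $\beta_1=\tau$ and $\beta_2=2\Delta$, with (B2), for $\beta=(\Delta-\tau)/2$, gives $\int dX'\,w^{-\tau}|S_I|<\infty$.

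Finally, send $X$ to $P_n$ in (B1), with $\beta_1=\Delta$ and $\beta_2=2\Delta$. For $I=\{1,\dots,n-1\}$ this gives

$$\int dX\,|\Phi_n|\,|S_I|\lesssim\int d\omega_I\,m_I\,(-Q_I\cdot P_n)^{-\Delta}.$$

The boundary points are distinct, so $-Q_I\cdot P_n$ is comparable to $t_I$, and the integral is finite by (B2). These bounds justify the exchanges of integration in Section 3.
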